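\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}

\title[An elementary construction of sectorial extensions]{An elementary construction of sectorial extensions in ultraholomorphic classes defined by weight functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the extension theorem of Jim\'enez-Garrido, Sanz and Schindl for Roumieu ultraholomorphic classes defined by a weight function. The extension operator is an explicit series of incomplete Gamma integrals: we keep the classical Gevrey kernel and truncate each monomial at its own point. Apart from Stirling's formula and Cauchy's inequalities, the proof is self-contained. It also shows that the parameter of the target space may be taken proportional to that of the source space, and it yields Thilliez's theorem for weight sequences without moderate growth or derivation closedness.
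\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of a theorem of J.~Jim\'enez-Garrido, J.~Sanz and G.~Schindl \cite[Theorem 7.7]{JSSLaplace}. It concerns the Roumieu ultraholomorphic class defined by a weight function $\omega$ with growth index $\gamma(\omega)>1$, in an unbounded sector of opening less than $\pi(\gamma(\omega)-1)$. The theorem asserts that the Borel map is surjective, and that it has a continuous linear right inverse on each of the Banach spaces that make up the sequence class. We first recall how results of this kind have been obtained.

J.~F.~Ritt \cite{Ritt} realized an arbitrary power series as an asymptotic expansion by multiplying each term by a holomorphic cut-off function. For Gevrey series, the method of B.~Malgrange and J.-P.~Ramis is to form the Borel transform, which converges near the origin, and to take its truncated Laplace transform; see \cite{Ramis,Balser}. V.~Thilliez \cite{Thilliez} treated strongly regular weight sequences by means of optimal flat functions and Whitney extension theorems. A.~Lastra, S.~Malek and J.~Sanz \cite{LMS} reproved his result by turning those flat functions into Laplace kernels. Moderate growth was later weakened to derivation closedness, first in \cite{JSSRegular}, using A.~Debrouwere's solution of a Stieltjes moment problem \cite{Debrouwere}, and then constructively, again through optimal flat functions, in \cite{JMSS}.

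For weight functions in the sense of \cite{BMT} we know of two proofs. The one in \cite{JSSLaplace} follows \cite{LMS}. It passes to a Legendre conjugate of $\omega$, computes the index of the new weight, builds optimal flat functions from outer functions, estimates the moments of the resulting kernel from both sides, and returns to $\omega$ through an equivalence of weight matrices. The same kernels are used for pairs of weights in \cite{JSSMixed}. The proof in \cite{JSSWhitney} follows \cite{Thilliez}, and combines optimal flat functions with Whitney extension and a ramification of weight matrices.

The Laplace transform proofs just mentioned adapt the kernel to the weight, so that the Borel transform converges and a single truncation point suffices. We do the opposite. The kernel is the Gevrey one, the Borel transform is allowed to diverge, and each monomial has its own truncation point. In a sector of opening $\pi\gamma$, the function with derivatives $\lambda_p$ at the vertex is
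\begin{equation}\label{eqIntro}
f(z)=\lambda_0+\sum_{p\ge1}\frac{\lambda_p}{p!\,\Gamma(1+sp)}\;z^{-1/s}\int_0^{R_p^{1/s}}e^{-uz^{-1/s}}u^{sp}\,du,
\qquad \gamma<s<\gamma(\omega)-1.
\end{equation}
Once $s$ is fixed, the weight enters only through the explicit numbers $R_p$. No flat function adapted to $\omega$, no conjugate weight and no earlier extension theorem is needed.

The separate ingredients are classical. The estimate of a single truncated integral is the one behind the Borel--Ritt--Gevrey theorem, and it also appears in the proof of \cite[Theorem 7.4]{JSSLaplace}. Giving each term its own scale is the idea of Ritt's proof and, for ultradifferentiable classes, of H.-J.~Petzsche's \cite{Petzsche}. Cutting a divergent series near its least term underlies E.~M.~Dyn'kin's pseudoanalytic extension \cite{Dynkin}, and Laplace transforms of arbitrary order serve in \cite{JSSRegular} to pass between sectors of different openings. Our contribution is the combination \eqref{eqIntro} together with the choice of the $R_p$.

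The main result is Theorem~\ref{thmMain}. It contains \cite[Theorem 7.7]{JSSLaplace}, dispenses with its convexity hypothesis, and answers the question in \cite[Remark 7.8]{JSSLaplace} about the parameter of the target space. The same construction gives the weight matrix theorem of that paper with a smaller loss (Theorem~\ref{thmMatrix}), and an extension theorem for weight sequences under a condition on Thilliez's index alone (Theorem~\ref{thmSequence}).

Section~\ref{secDefs} fixes the notation. In Section~\ref{secIndices} we derive from the definition of $\gamma(\omega)$ the two inequalities we need, and in Section~\ref{secLaplace} we estimate one term of \eqref{eqIntro}. Section~\ref{secInverses} sums the series and deduces the theorems. The proof of the main result consists of Lemmas~\ref{lemWeight} and~\ref{lemLaplace} and Proposition~\ref{propExtension}.

\section{Basic definitions}\label{secDefs}

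Our notation is that of \cite{JSSLaplace}. We write $\NN=\{0,1,2,\dots\}$ and agree that $0^0=1$.

\subsection{Weight functions and their matrices}

By a \emph{normalized weight function} we mean a continuous, nondecreasing and unbounded function $\omega:[0,\infty)\to[0,\infty)$ that vanishes on $[0,1]$. We shall assume the condition
\begin{itemize}
\item[$(\omega_3)$] $\log t=o(\omega(t))$ as $t\to\infty$.
\end{itemize}
The condition $(\omega_4)$ of \cite{JSSLaplace}, that $v\mapsto\omega(e^v)$ be convex, will not be used. Put $\varphi_\omega^*(q):=\sup_{v\in\RR}\{qv-\omega(e^v)\}$ for $q\ge0$. The \emph{weight matrix} of $\omega$ consists of the sequences $W^x$, $x>0$, where
\begin{equation}\label{eqW}
W^x_p:=\exp\Big(\frac1x\varphi_\omega^*(xp)\Big)=\sup_{t>0}\,t^pe^{-\omega(t)/x},\qquad p\in\NN.
\end{equation}
These numbers are finite by $(\omega_3)$ and nondecreasing in $x$, and $W_0^x=1$. Writing the last expression in \eqref{eqW} as a product gives the familiar inequality
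\begin{equation}\label{eqSplit}
W^x_{j+k}=\sup_{t>0}\big(t^je^{-\omega(t)/(2x)}\big)\big(t^ke^{-\omega(t)/(2x)}\big)\le W^{2x}_jW^{2x}_k,\qquad j,k\in\NN.
\end{equation}

\subsection{Ultraholomorphic classes}

For $\gamma>0$, let $S_\gamma$ be the sector $|\arg z|<\gamma\pi/2$ of the Riemann surface of the logarithm. A \emph{weight sequence} is any sequence $M=(M_p)_{p\in\NN}$ of positive numbers. For $h>0$, let $\mathcal{A}_{M,h}(S_\gamma)$ and $\Lambda_{M,h}$ be the Banach spaces of holomorphic functions $f$ in $S_\gamma$, respectively of sequences $\lambda\in\CC^\NN$, for which
$$
\|f\|_{M,h}:=\sup_{z\in S_\gamma,\,p\in\NN}\frac{|f^{(p)}(z)|}{h^pM_p},\qquad\text{respectively}\qquad
|\lambda|_{M,h}:=\sup_{p\in\NN}\frac{|\lambda_p|}{h^pM_p},
$$
is finite. Their unions over $h>0$ are denoted by $\mathcal{A}_{\{M\}}(S_\gamma)$ and $\Lambda_{\{M\}}$. For a weight function we set
$$
\mathcal{A}_{\omega,x}(S_\gamma):=\mathcal{A}_{W^x,1}(S_\gamma),\qquad \Lambda_{\omega,x}:=\Lambda_{W^x,1},
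$$
and the unions over $x>0$ are the Roumieu classes $\mathcal{A}_{\{\omega\}}(S_\gamma)$ and $\Lambda_{\{\omega\}}$.

The \emph{Borel map} is $\mathcal{B}f:=(\lim_{z\to0}f^{(p)}(z))_{p\in\NN}$, the limits being taken in $S_\gamma$. An \emph{extension operator} is a continuous linear map $E$, from one of the above Banach spaces of sequences into one of the Banach spaces of functions, such that $\mathcal{B}(E\lambda)=\lambda$ for every $\lambda$.

\section{The growth index and admissible pairs}\label{secIndices}

The \emph{growth index} $\gamma(\omega)$ is the supremum of those $\beta>0$ for which
\begin{equation}\label{eqIndex}
\exists\,K>1:\qquad \limsup_{t\to\infty}\frac{\omega(K^\beta t)}{\omega(t)}<K.
\end{equation}
Since $\omega$ is nondecreasing, \eqref{eqIndex} holds whenever $0<\beta<\gamma(\omega)$. We shall use the index through the following property, which supplies the truncation points.

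\begin{definition}\label{defAdmissible}
Let $\beta>0$ and $A\ge1$. A pair $(M,N)$ of weight sequences is \emph{$(\beta,A)$-admissible} if there are $C>0$ and positive numbers $r_1,r_2,\dots$ such that
\begin{equation}\label{eqAdmissible}
M_p\,r_p^{\,j-p}\Big(\frac jp\Big)^{\beta j}\le C A^jN_j\qquad\text{for all }p\ge1,\ j\ge0.
\end{equation}
\end{definition}

Part (ii) of the next lemma, like \eqref{eqSplit}, is a standard property of weight matrices \cite[Section 5]{RS}. We include it because it follows from the same computation as (i).

\begin{lemma}\label{lemWeight}
Let $\omega$ be a normalized weight function with $(\omega_3)$, and let $0<\beta<\gamma(\omega)$. There are $K>1$ and $b\ge0$ such that, for every $x>0$:
\begin{itemize}
\item[(i)] the pair $(W^x,W^{2x})$ is $(\beta,K^\beta)$-admissible;
\item[(ii)] if $B\ge1$ and $L=KB^{1/\beta}$, then $B^jW^x_j\le e^{b/x}\,W^{Lx}_j$ for all $j\in\NN$.
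\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eqIndex} there are $K>1$ and $t_0>0$ with $\omega(K^\beta t)\le K\omega(t)$ for $t\ge t_0$. Put $b:=\omega(K^\beta t_0)/(K-1)$ and $\sigma:=\omega+b$. Then $\sigma(K^\beta t)\le K\sigma(t)$ for all $t\ge0$. The function
$$
\rho(q):=\sup_{t>0}\,t\,e^{-\sigma(t)/q},\qquad q>0,
$$
is finite, positive and nondecreasing, and \eqref{eqW} reads
\begin{equation}\label{eqWrho}
W^x_p=e^{b/x}\rho(xp)^p,\qquad p\ge1.
\end{equation}
Replacing $t$ by $K^\beta t$ in the supremum that defines $\rho(Kq)$, we get $\rho(Kq)\ge K^\beta\rho(q)$. If $L\ge1$ and $K^n\le L<K^{n+1}$ with $n\in\NN$, it follows that $\rho(Lq)\ge\rho(K^nq)\ge K^{n\beta}\rho(q)$. Hence
\begin{equation}\label{eqRho}
L^\beta\rho(q)\le K^\beta\rho(Lq),\qquad q>0,\ L\ge1.
\end{equation}

(i) We check \eqref{eqAdmissible} with $r_p:=\rho(2xp)$ and $C:=e^{b/x}$. By \eqref{eqWrho}, we have $W_p^x\le Cr_p^p$ and $r_p^p\le W_p^{2x}\le Cr_p^p$ for $p\ge1$. If $j\ge p$, then \eqref{eqRho} with $L=j/p$ gives $(j/p)^\beta r_p\le K^\beta r_j$, and so
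$$
W^x_p\,r_p^{\,j-p}(j/p)^{\beta j}\le C\big((j/p)^\beta r_p\big)^j\le CK^{\beta j}W^{2x}_j.
$$
If $j<p$, then $(j/p)^{\beta j}\le1$, and \eqref{eqSplit} together with $r_{p-j}\le r_p$ gives
$$
W^x_p\le W^{2x}_jW^{2x}_{p-j}\le C\,W^{2x}_j\,r_p^{\,p-j}.
$$

(ii) The case $j=0$ is clear. For $j\ge1$ and the stated $L$, \eqref{eqRho} says that $B\rho(xj)\le\rho(Lxj)$. Raise this to the power $j$ and use \eqref{eqWrho}.
\end{proof}

\section{Truncated Laplace transforms of monomials}\label{secLaplace}

Fix $0<\delta<s$ and put $\kappa:=\cos\frac{\pi\delta}{2s}>0$. For $z\in S_\delta$ we write $w:=z^{-1/s}$, so that $\operatorname{Re}w\ge\kappa|w|$ and
\begin{equation}\label{eqEuler}
w\int_0^\infty e^{-uw}u^{sp}\,du=\Gamma(1+sp)\,z^p,\qquad p\in\NN.
\end{equation}
For $R>0$, the truncated integral
$$
g_{p,R}(z):=w\int_0^{R^{1/s}}e^{-uw}u^{sp}\,du
$$
is holomorphic in $S_\delta$. Its remainders of all orders obey a single bound.

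\begin{lemma}\label{lemLaplace}
For $p,j\in\NN$, $R>0$ and $z\in S_\delta$, the number
$$
\kappa^{-1-sj}\,\Gamma(1+sj)\,R^{\,p-j}\,|z|^j
$$
is an upper bound for $|g_{p,R}(z)|$ if $p\ge j$, and for $|g_{p,R}(z)-\Gamma(1+sp)z^p|$ if $p<j$.
\end{lemma}

\begin{proof}
By \eqref{eqEuler}, the quantity to be estimated is $|w\int_Ie^{-uw}u^{sp}\,du|$, where $I=(0,R^{1/s})$ in the first case and $I=(R^{1/s},\infty)$ in the second. In both cases $u^{sp}\le R^{\,p-j}u^{sj}$ on $I$. So the quantity is at most
\[
R^{\,p-j}\,|w|\int_0^\infty e^{-\kappa|w|u}u^{sj}\,du=R^{\,p-j}\,\kappa^{-1-sj}\,\Gamma(1+sj)\,|z|^j.\qedhere
\]
\end{proof}

\section{Right inverses for the Borel map}\label{secInverses}

We now sum the series \eqref{eqIntro}. The three theorems below are all instances of the following statement.

\begin{proposition}\label{propExtension}
Let $0<\gamma<\beta-1$. There is $H\ge1$, depending only on $\beta$ and $\gamma$, such that for every $(\beta,A)$-admissible pair $(M,N)$ and every $h>0$ there is an extension operator
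$$
E:\Lambda_{M,h}\longrightarrow\mathcal{A}_{N,HAh}(S_\gamma).
$$
\end{proposition}

\begin{proof}
Put $s:=\beta-1$ and $\delta:=(\gamma+s)/2$, and let $\kappa$ and $g_{p,R}$ be as in Section~\ref{secLaplace}. By Stirling's formula there is $a\ge1$, depending only on $s$, such that $G_p:=p!\,\Gamma(1+sp)$ satisfies
\begin{equation}\label{eqStirling}
a^{-p}p^{\beta p}\le G_p\le a^pp^{\beta p},\qquad p\in\NN.
\end{equation}
With $C$ and $r_p$ as in \eqref{eqAdmissible}, we define
$$
R_p:=\frac{p^\beta}{2ah\,r_p},\qquad F:=\sum_{p\ge1}\frac{\lambda_p}{G_p}\,g_{p,R_p},\qquad E\lambda:=\lambda_0+F.
$$
This formula is linear in $\lambda$, so we may assume that $|\lambda|_{M,h}\le1$. For $p\ge1$ and $j\ge0$, \eqref{eqStirling} and \eqref{eqAdmissible} give
\begin{equation}\label{eqTerm}
\frac{|\lambda_p|}{G_p}\,R_p^{\,p-j}\le 2^{-p}(2ah)^j\,M_p\,r_p^{\,j-p}\,p^{-\beta j}\le 2^{-p}\,C\,(2aAh)^j\,N_j\,j^{-\beta j}.
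\end{equation}
For $j=0$, Lemma~\ref{lemLaplace} and \eqref{eqTerm} show that the series converges uniformly in $S_\delta$, so $F$ is holomorphic there. For any $j\in\NN$, apply the lemma to each term and sum \eqref{eqTerm} over $p$. Since $\Gamma(1+sj)\,j^{-\beta j}\le a^j/j!$ by \eqref{eqStirling}, we obtain
\begin{equation}\label{eqRemainder}
\Big|F(z)-\sum_{1\le p<j}\frac{\lambda_p}{p!}z^p\Big|\le Q_j|z|^j\quad\text{in }S_\delta,\qquad\text{where}\quad
Q_j:=\frac C\kappa\,\big(2a^2\kappa^{-s}Ah\big)^j\,\frac{N_j}{j!}.
\end{equation}

It remains to pass to derivatives in the usual way. Choose $\varepsilon\in(0,1)$, depending only on $\gamma$ and $\delta$, such that the closed disc of centre $z$ and radius $\varepsilon|z|$ lies in $S_\delta$ whenever $z\in S_\gamma$. On this disc, apply Cauchy's inequality for the $j$-th derivative to the remainders of orders $j$ and $j+1$ in \eqref{eqRemainder}. This gives, for $z\in S_\gamma$ and $j\in\NN$,
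$$
|F^{(j)}(z)|\le j!\,Q_j\,(1+1/\varepsilon)^j,\qquad
|(E\lambda)^{(j)}(z)-\lambda_j|\le j!\,Q_{j+1}\,(1+\varepsilon)^{j+1}\varepsilon^{-j}\,|z|.
$$
With $H:=2a^2\kappa^{-s}(1+1/\varepsilon)$, the first inequality yields $\|E\lambda\|_{N,HAh}\le C/\kappa+M_0/N_0$. The second yields $\mathcal{B}(E\lambda)=\lambda$.
\end{proof}

Our first consequence is \cite[Theorem 7.4]{JSSLaplace}, with $2x$ in place of $8x$. It is not needed for the main result.

\begin{theorem}\label{thmMatrix}
Let $\tau$ be a normalized weight function with $(\omega_3)$, and let $0<\gamma<\gamma(\tau)$. Denote its weight matrix by $\{T^x:x>0\}$ and put $\widehat T^x_p:=p!\,T^x_p$. There is $k_0>0$ such that, for all $x,h>0$, there is an extension operator
$$
\Lambda_{\widehat T^x,h}\longrightarrow\mathcal{A}_{\widehat T^{2x},k_0h}(S_\gamma).
$$
\end{theorem}

\begin{proof}
Choose $\gamma<s<\gamma(\tau)$. By Lemma~\ref{lemWeight}(i), $(T^x,T^{2x})$ is $(s,K^s)$-admissible with $K$ independent of $x$. Multiply the corresponding inequality \eqref{eqAdmissible} by
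$$
p!\,p^{\,j-p}(j/p)^j\le j^j\le e^jj!.
$$
This shows that $(\widehat T^x,\widehat T^{2x})$ is $(s+1,eK^s)$-admissible, with $pr_p$ in the role of $r_p$. Proposition~\ref{propExtension} gives the claim with $k_0=eHK^s$.
\end{proof}

We come to the main result.

\begin{theorem}\label{thmMain}
Let $\omega$ be a normalized weight function with $(\omega_3)$ and $\gamma(\omega)>1$, and let $0<\gamma<\gamma(\omega)-1$. There is $c>0$, depending only on $\omega$ and $\gamma$, such that for every $x>0$ there is an extension operator
$$
E^\omega_{\gamma,x}:\Lambda_{\omega,x}\longrightarrow\mathcal{A}_{\omega,cx}(S_\gamma).
$$
Consequently, $\mathcal{B}$ maps $\mathcal{A}_{\{\omega\}}(S_\gamma)$ onto $\Lambda_{\{\omega\}}$.
\end{theorem}

\begin{proof}
Choose $\gamma+1<\beta<\gamma(\omega)$. Lemma~\ref{lemWeight}(i) and Proposition~\ref{propExtension}, with $h=1$, provide an extension operator from $\Lambda_{\omega,x}$ into $\mathcal{A}_{W^{2x},HK^\beta}(S_\gamma)$. By Lemma~\ref{lemWeight}(ii), applied to $2x$ and $B=HK^\beta$, this space is continuously included in $\mathcal{A}_{\omega,cx}(S_\gamma)$ for $c:=2K^2H^{1/\beta}$. Surjectivity follows on taking the union over $x$.
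\end{proof}

\begin{remark}
In \cite[Theorem 7.7]{JSSLaplace} the target space is $\mathcal{A}_{\omega,y}(S_\gamma)$ for some $y$ depending on $x$, and \cite[Remark 7.8]{JSSLaplace} asks whether $y=cx$ is possible with $c$ independent of $x$. Theorem~\ref{thmMain} shows that it is.
\end{remark}

\subsection{Application to weight sequences}

Let $M$ be a weight sequence and put $\mu_p:=M_p/M_{p-1}$ for $p\ge1$. Thilliez's index $\gamma(M)$ is the supremum of those $\beta$ for which there is a sequence $(\nu_p)_{p\ge1}$ such that $\nu_p/\mu_p$ lies between two positive constants and $\nu_p/p^\beta$ is nondecreasing; see \cite[Section 1.3]{Thilliez} and \cite[Subsection 4.1]{JSSLaplace}. Thus, for $0<\beta<\gamma(M)$, there is $D\ge1$ with
\begin{equation}\label{eqAlmost}
\frac{\mu_p}{p^\beta}\le D\,\frac{\mu_q}{q^\beta},\qquad 1\le p\le q.
\end{equation}
Here $M$ bounds the derivatives themselves. The papers \cite{Thilliez,JSSRegular,JMSS} work instead with $(M_p/p!)_p$, whose index is $\gamma(M)-1$.

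\begin{theorem}\label{thmSequence}
Let $M$ be a weight sequence with $\gamma(M)>1$, and let $0<\gamma<\gamma(M)-1$. There is $k>0$ such that, for every $h>0$, there is an extension operator $\Lambda_{M,h}\to\mathcal{A}_{M,kh}(S_\gamma)$. Consequently, $\mathcal{B}$ maps $\mathcal{A}_{\{M\}}(S_\gamma)$ onto $\Lambda_{\{M\}}$.
\end{theorem}

\begin{proof}
Choose $\gamma+1<\beta<\gamma(M)$, take $D$ from \eqref{eqAlmost}, and put $r_p:=D\mu_p$. For $1\le i\le p$ we have $\mu_i\le r_p$, so $M_pr_p^{\,j-p}\le M_j$ when $j<p$. For $i>p$ we have $r_p\le D^2(p/i)^\beta\mu_i$, so when $j\ge p$,
$$
M_p\,r_p^{\,j-p}\le D^{2(j-p)}\Big(\frac{p!\,p^{\,j-p}}{j!}\Big)^{\beta}M_j\le D^{2j}\Big(\frac{ep}{j}\Big)^{\beta j}M_j.
$$
Hence $(M,M)$ is $(\beta,D^2e^\beta)$-admissible, and Proposition~\ref{propExtension} applies.
\end{proof}

\begin{remark}
For log-convex $(M_p/p!)_p$, this conclusion is proved under moderate growth in \cite[Theorem 3.2.1]{Thilliez}, and under derivation closedness, $M_{p+1}\le C^{p+1}M_p$, in \cite{JSSRegular,JMSS}. The authors of \cite{JMSS} have since relaxed the latter to a weaker condition on shifted moments. Without such hypotheses, \cite[Subsection 7.1]{JSSLaplace} finds the extension in a larger class. Theorem~\ref{thmSequence} shows that for $\gamma<\gamma(M)-1$ neither an upper bound on the growth of $M$ nor an enlargement of the class is required.
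\end{remark}

\end{document}
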